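\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Stab}{\mathbf{Stab}_{\beta}}
\newcommand{\SStab}{\mathbf{SStab}}
\newcommand{\BStab}{\mathbf{BStab}}
\newcommand{\GI}{\Gamma_{\mathrm{IID}}}

\title{Edge-Isoperimetry in Powers of the Hypercube and Ball-Noise Stability: A Reflection Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge-isoperimetric problem for the $r$-th power of the hypercube amounts to maximizing the stability of a set of given size under noise drawn uniformly from a Hamming ball. Yu proved linear programming bounds for this problem, which are tight at volume $1/2$ and, for $r\le n/2-1$, at volume $1/4$. He also proved probabilistic bounds in terms of i.i.d.\ noise. We give short self-contained proofs of both theorems in full. The main eigenvalue inequality comes from the reflection used in the ballot theorem, and no generating functions, recurrences or duality are needed. The asymptotic linear programming bound is obtained in a stronger form, with an absolute error $O(n^{-1/2})$. As a by-product, we prove Yu's conjecture on the limits for even radii.
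\end{abstract}

\section{Introduction}

An edge-isoperimetric problem asks how few edges can leave a set of $M$ vertices of a graph. We consider the graph $Q_n^r$ on $\{-1,1\}^n$, whose edges are the pairs at Hamming distance between $1$ and $r$. We write $\partial A$ for the set of edges leaving $A$, and put
\[
\alpha:=\frac{M}{2^n}\quad\text{and}\quad\beta:=\frac rn .
\]
We also write $[a:b]:=[a,b]\cap\mathbb Z$ and $[x]^+:=\max\{x,0\}$. The sphere $S_r^{(n)}$ and the ball $B_r^{(n)}$ consist of the vectors with exactly $r$, respectively at most $r$, entries equal to $-1$. The size of the ball is denoted by $\binom{n}{\le r}$.

The case $r=1$ is classical; see, e.g., Harper \cite{Harper}. For general $r$, Kahn, Kalai, and Linial \cite{KKL} showed that subcubes are optimal when $\alpha=1/2$. Bounds suited to small sets were found by Kirshner and Samorodnitsky \cite{KS} and by Rashtchian and Raynaud \cite{RR}. Yu \cite{Yu} treated sets of constant volume, adapting the linear programs used for the average distance of a code by Fu, Wei, and Yeung \cite{FWY} and by Yu and Tan \cite{YT}. In particular, he showed that subcubes are optimal when $\alpha=1/4$ and $r\le n/2-1$. The purpose of this paper is to simplify the proofs of his two main theorems.

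\subsection{Ball-Noise Stability: The Probabilistic Formulation}

Let $\X$ be uniform on $\{-1,1\}^n$, let $\Z\in\{-1,1\}^n$ be independent of $\X$, and let $\circ$ be the coordinatewise product. For $f:\{-1,1\}^n\to\mathbb R$, the quantity $\E[f(\X)f(\X\circ\Z)]$ is denoted by $\SStab_r[f]$ when $\Z$ is uniform on $S_r^{(n)}$, by $\BStab_r[f]$ when $\Z$ is uniform on $B_r^{(n)}$, and by $\Stab[f]$ when the $Z_j$ are i.i.d.\ with $\mathbb P[Z_j=-1]=\beta$. The maxima of these three quantities over indicators of sets of size $M$ are $\Gamma_{\mathrm S}^{(n)}(M,r)$, $\Gamma_{\mathrm B}^{(n)}(M,r)$ and $\GI^{(n)}(M,\beta)$. Since
\[
|\partial A|=2^n\binom{n}{\le r}\bigl(\alpha-\BStab_r[1_A]\bigr),
\]
the edge-isoperimetric problem is that of finding $\Gamma_{\mathrm B}^{(n)}(M,r)$.

For fixed $\alpha$ and $\beta$, take $M=\lfloor\alpha2^n\rfloor$ and let $n\to\infty$. The sequence $\GI^{(n)}(M,\beta)$ is non-decreasing, and its limit is $\GI(\alpha,\beta)$. The limit of $\Gamma_{\mathrm S}^{(n)}(M,2\lfloor\beta n/2\rfloor+1)$ is $\Gamma_{\mathrm{odd,S}}(\alpha,\beta)$; its existence is part of Theorem \ref{thm:prob}. The lower and upper limits of $\Gamma_{\mathrm S}^{(n)}(M,2\lfloor\beta n/2\rfloor)$ are $\underline\Gamma_{\mathrm{even,S}}(\alpha,\beta)$ and $\overline\Gamma_{\mathrm{even,S}}(\alpha,\beta)$. The same notation is used with $\mathrm B$ in place of $\mathrm S$.

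\subsection{Main Results}

The first theorem contains \cite[Theorem 1]{Yu}. A maximum over the empty set is $-\infty$.

\begin{thm}[Linear Programming Bounds]\label{thm:LP}
Let $0<\alpha\le\frac12$ and $r\in[1:n]$.

1. We have
\begin{equation}\label{eq:main}
\Gamma_{\mathrm B}^{(n)}(M,r)\le\alpha^2\Bigl[1-\frac{[\psi_n(\alpha,r)]^+}{\binom n{\le r}}\Bigr]+\alpha(1-\alpha)\frac{\binom{n-1}r}{\binom n{\le r}},
\end{equation}
where
\[
\psi_n(\alpha,r):=\begin{cases}
\max\limits_{\text{odd }k\in[n-\tau(n):n]}\frac{n\binom{n-2}{r-1}}{2k-n}\bigl[2(\frac1\alpha-1)-\frac{n+1}{\alpha(k+1)}\bigr],&\text{even }r\le n/2-1,\\[2mm]
\max\limits_{k\in[n-\tau(n):n]\cap F}\frac{(n-1)\binom{n-2}{r-1}}{2k-n-1}\bigl[2(\frac1\alpha-1)-\frac{n}{\alpha k}\bigr],&\text{odd }r\le n/2-1,\\[2mm]
\max\limits_{\text{odd }k\in[\frac n2+1:n]}\frac{k\binom{n-2}{r+1}}{2k-n}\bigl[2(\frac1\alpha-1)-\frac{n}{\alpha k}\bigr],&\text{even }r>n/2-1,\\[2mm]
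\max\limits_{\text{odd }k\in[\frac n2+1:n]}\frac{k\binom{n-2}{r}}{2k-n}\bigl[2(\frac1\alpha-1)-\frac{n}{\alpha k}\bigr],&\text{odd }r>n/2-1,
\end{cases}
\]
with $\tau(n):=\frac12\bigl(\frac n2+2-\sqrt{\frac n2+2}\bigr)$ and
\[
F:=\Bigl\{\text{even }k\ge\tfrac{n+r+1}2\Bigr\}\cup\Bigl\{\text{odd }k\ge\max\bigl\{\tfrac{n+1}2,\tfrac{(n-1)r}{n-1-r}\bigr\}+\sqrt{\tfrac{(n+1)r}{2(n-1-r)}}\Bigr\}.
\]

2. With an absolute implied constant,
\begin{equation}\label{eq:asym}
\Gamma_{\mathrm B}^{(n)}(M,r)\le\alpha^2\bigl(1-(1-2\beta)\phi_n(\alpha,r)\bigr)+O(n^{-1/2}),
\end{equation}
where
\[
\phi_n(\alpha,r):=\begin{cases}\beta\varphi(\alpha)-(\frac1\alpha-1),&r\le n/2-1,\\0,&r>n/2-1,\end{cases}
\qquad
\varphi(\alpha):=\begin{cases}\frac{2(1-\sqrt\alpha)^2}{\alpha},&\alpha<\frac14,\\\frac1\alpha-2,&\alpha\ge\frac14.\end{cases}
\]
\end{thm}

Statement 1 is exactly Yu's. His Statement 2 has an error $o_n(1)$ and holds for $\alpha\in[\delta,\frac12-\delta]$ and $\beta\notin(\frac12-\delta,\frac12)$. Moreover, for odd $r\le n/2-1$ and $\alpha<\frac14$, it has in place of $\varphi(\alpha)$ the quantity
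\[
\hat\varphi(\alpha,\beta):=\tfrac1{2\hat\eta-1}\bigl[2(\tfrac1\alpha-1)-\tfrac1{\alpha\hat\eta}\bigr],\qquad
\hat\eta:=\max\Bigl\{\tfrac1{2(1-\sqrt\alpha)},\min\bigl\{\tfrac{1+\beta}2,\tfrac\beta{1-\beta}\bigr\}\Bigr\}\in(\tfrac12,1].
\]
To compare the two, put $h(t):=\frac2{\alpha(1+t)}-\frac2t$. Differentiation gives
\begin{equation}\label{eq:h}
\max_{0<t\le1}h(t)=h(t^*)=\varphi(\alpha),\qquad t^*:=\min\Bigl\{1,\frac{\sqrt\alpha}{1-\sqrt\alpha}\Bigr\}.
\end{equation}
Hence $\hat\varphi(\alpha,\beta)=h(2\hat\eta-1)\le\varphi(\alpha)$, and \eqref{eq:asym} implies his statement.

Theorem \ref{thm:LP} is proved in Section \ref{sec:LP}. As in \cite{Yu}, we compare the Fourier expansion of the ball-noise stability with an inequality of Delsarte \cite{Delsarte}, and the radii we choose correspond to Yu's dual solutions. The proof is simpler in three ways.
\begin{itemize}
\item The main inequality for Krawtchouk polynomials follows from one reflection of a lattice path. This inequality is due to Dumer and Kapralova \cite[Corollary 10]{DK}. The shortest earlier proof we know, by Brouwer, Cioab\u a, Ihringer, and McGinnis \cite{BCIM}, combines two inductions with the three-term recurrence. The proof in \cite{Yu} uses generating functions and parity cases.
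\item A single sphere, in dimension $n$ or $n+1$, serves for all clauses of $\psi_n$. The four feasibility arguments in \cite{Yu} become two short comparisons.
\item Statement 2 comes from the same lemma as Statement 1. The separate asymptotic extremal property \cite[Lemma 2]{Yu}, for which \cite{Yu} refers to the method of \cite{YT}, is not needed anywhere. The estimates of binomial sums are replaced by the nonnegativity of a variance.
\end{itemize}

The second theorem is \cite[Theorem 2]{Yu}. It is proved in Section \ref{sec:prob}.

\begin{thm}[Probabilistic Bounds]\label{thm:prob}
For $0<\alpha,\beta\le\frac12$,
\begin{gather*}
\Gamma_{\mathrm{odd,S}}(\alpha,\beta)=\Gamma_{\mathrm{odd,B}}(\alpha,\beta)=\GI(\alpha,\beta),\\
\max\{\GI(\alpha,\beta),\tfrac12\GI(2\alpha,\beta)\}\le\underline\Gamma_{\mathrm{even,S}}(\alpha,\beta)\le\overline\Gamma_{\mathrm{even,S}}(\alpha,\beta)\le2\GI(\alpha,\beta),\\
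\GI(\alpha,\beta)\le\underline\Gamma_{\mathrm{even,B}}(\alpha,\beta)\le\overline\Gamma_{\mathrm{even,B}}(\alpha,\beta)\le2(1-\beta)\GI(\alpha,\beta).
\end{gather*}
\end{thm}

Yu conjectured the exact limits for even radii. We confirm the conjecture in Appendix \ref{app:limits}, which is not used in the proofs of Theorems \ref{thm:LP} and \ref{thm:prob}.

\begin{thm}[Limits for Even Radii]\label{thm:limits}
For $0<\alpha,\beta\le\frac12$,
\begin{align*}
\underline\Gamma_{\mathrm{even,S}}(\alpha,\beta)&=\overline\Gamma_{\mathrm{even,S}}(\alpha,\beta)=\tfrac12\GI(2\alpha,\beta),\\
\underline\Gamma_{\mathrm{even,B}}(\alpha,\beta)&=\overline\Gamma_{\mathrm{even,B}}(\alpha,\beta)=\GI(\alpha,\beta).
\end{align*}
\end{thm}

\section{Proof of Theorem \ref{thm:LP}}\label{sec:LP}

We first bound the eigenvalues of sphere noise. We then write down two linear forms in the Fourier weights and compare their coefficients. If $r=n$, every set of volume $\alpha$ has stability $\alpha^2$ and the theorem is immediate, so we assume $r\le n-1$.

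\subsection{Fourier Analysis and Krawtchouk Polynomials}

For $I\subseteq[1:n]$, let $\chi_I(\mathbf x):=\prod_{j\in I}x_j$ and $\hat f_I:=\E[f(\X)\chi_I(\X)]$. The Fourier weights of $f$ are $\W_i:=\sum_{|I|=i}\hat f_I^2$. If the law of $\Z$ is invariant under permutations of the coordinates, then $\E\chi_I(\Z)$ depends only on $|I|$, and orthonormality of the $\chi_I$ gives
\begin{equation}\label{eq:fourier}
\E[f(\X)f(\X\circ\Z)]=\sum_{i=0}^n\W_i\,\E[Z_1\cdots Z_i].
\end{equation}
For $\Z$ uniform on $S_k^{(m)}$, let $\kappa(i)=\kappa_k^{(m)}(i):=\E[Z_1\cdots Z_i]$. This is the Krawtchouk polynomial of degree $k$, normalized by $\kappa(0)=1$. From $\sum_jZ_j=m-2k$ and $\prod_jZ_j=(-1)^k$ we get
\begin{equation}\label{eq:values}
\kappa(1)=1-\frac{2k}m,\qquad\kappa(2)=\frac{(m-2k)^2-m}{m(m-1)}\le\kappa(1)^2,\qquad\kappa(m-i)=(-1)^k\kappa(i).
\end{equation}

\begin{lem}\label{lem:K}
Let $\kappa=\kappa_k^{(m)}$.
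\begin{enumerate}
\item If $i\in[1:m-1]$, and if $i$ is odd or $2k\ne m$, then $|\kappa(i)|\le|\kappa(1)|$.
\item If $i\in[2:m-2]$, then $|\kappa(i)|\le\kappa(2)+4/m$. The term $4/m$ can be dropped when $m-k\le\tau(m)$.
\end{enumerate}
\end{lem}

For Statement 1 we use the classical reflection behind the ballot theorem \cite[Chapter III]{Feller}. The point is to place $I$ so that every such reflection changes the sign of $\chi_I$. The last assertion of Statement 2 is \cite[Lemma 1(3)]{Yu}, and our conditioning argument is a probabilistic form of a factorization used there.

\begin{proof}
Statement 1: Call $\mathbf z\in S_k^{(m)}$ \emph{tied} if $z_1+\dots+z_j=0$ for some $j\ge1$. Negating $z_1,\dots,z_j$ for the least such $j$ is an involution on the tied points. It changes the sign of $z_1$, while on the untied points $z_1$ always has the sign of $m-2k$. Hence $|\kappa(1)|=\mathbb P[\Z\text{ is untied}]$. Now take the $i$-element set
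\[
I:=[2:i+1]\quad\text{if $i$ is odd},\qquad I:=[2:i]\cup\{m\}\quad\text{if $i$ is even}.
\]
The index $j$ is even, and $j<m$ when $2k\ne m$. So $|I\cap[1:j]|$ is odd, and the involution changes the sign of $\chi_I$ too. Therefore $|\kappa(i)|=|\E\chi_I(\Z)|\le\mathbb P[\Z\text{ is untied}]$.

Statement 2: By \eqref{eq:values} we may assume $i\le m/2$. Given $Z_3,\dots,Z_i$, the other $q:=m-i+2\ge\frac m2+2$ coordinates are uniform on a sphere. If $s$ is their sum, then by \eqref{eq:values},
\[
U:=\E[Z_1Z_2\mid Z_3,\dots,Z_i]=\frac{s^2-q}{q(q-1)}\ge-\frac2m .
\]
Thus $|\kappa(i)|\le\E|U|\le\E U+4/m=\kappa(2)+4/m$. If $m-k\le\tau(m)$, at most $\tau(m)\le(q-\sqrt q)/2$ coordinates equal $1$. Then $s\le-\sqrt q$, so $U\ge0$ and $\E|U|=\kappa(2)$.
\end{proof}

\subsection{Two Linear Forms in the Fourier Weights}

Let $f=1_A$ with $|A|=M$, so that $\W_0=\alpha^2$ and $\sum_i\W_i=\alpha$.

First let $\Z$ be uniform on $B_r^{(n)}$. Negating $z_1$ pairs off all points of the ball except those in $\{1\}\times S_r^{(n-1)}$. Hence, for $i\in[1:n]$,
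\begin{equation}\label{eq:ball}
\E[Z_1\cdots Z_i]=p\,\kappa_r^{(n-1)}(i-1),\qquad p:=\binom{n-1}r\Big/\binom n{\le r}.
\end{equation}
With $d_i:=1-\kappa_r^{(n-1)}(i-1)\ge0$, formula \eqref{eq:fourier} becomes
\begin{equation}\label{eq:D}
\BStab_r[f]=\alpha^2+p\bigl(\alpha(1-\alpha)-D\bigr),\qquad D:=\sum_{i=2}^nd_i\W_i\ge0 .
\end{equation}

Next let $m\in\{n,n+1\}$ and $\ell\in[1:m]$, and regard $f$ as a function of $m$ variables. This leaves its Fourier weights unchanged. Put $\sigma:=2\ell/m-1$ and $c_i:=\sigma+\kappa_\ell^{(m)}(i)$. Since $\SStab_\ell[f]\ge0$, formula \eqref{eq:fourier} gives $\sum_{i=0}^nc_i\W_i\ge\sigma\alpha$. As $c_0=1+\sigma$ and $c_1=0$, this says
\begin{equation}\label{eq:test}
\sum_{i=2}^nc_i\W_i\ge\sigma\alpha-(1+\sigma)\alpha^2=\frac{\ell\alpha^2}m\Bigl[2\Bigl(\frac1\alpha-1\Bigr)-\frac m{\alpha\ell}\Bigr].
\end{equation}
By \eqref{eq:values},
\begin{equation}\label{eq:cd}
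d_2=\frac{2r}{n-1},\qquad c_2=\frac{2\ell(2\ell-m-1)}{m(m-1)},\qquad
(c_{m-1},c_m)=\begin{cases}(0,\sigma+1),&\ell\text{ even},\\(2\sigma,\sigma-1),&\ell\text{ odd}.\end{cases}
\end{equation}

\subsection{Finite-Dimensional Bounds}

By \eqref{eq:D}, Statement 1 of the theorem follows once we show that $\binom{n-1}rD\ge\alpha^2\psi_n(\alpha,r)$. We may assume $\psi_n(\alpha,r)>0$.

\paragraph{The case $r\le n/2-1$.}
Let $k$ attain the maximum in $\psi_n$. Take $(m,\ell):=(n+1,k+1)$ for even $r$, and $(m,\ell):=(n,k)$ for odd $r$. Then $m\ge4$ and $m-\ell\le\tau(n)\le\tau(m)$, so $2\ell-m\ge2$ and $c_2>0$. We claim that
\begin{equation}\label{eq:compare}
c_i/c_2\le d_i/d_2\qquad\text{for all }i\in[2:n].
\end{equation}
Together with \eqref{eq:test} and \eqref{eq:cd}, this gives
\[
\binom{n-1}rD\ge\alpha^2\,\frac{(m-1)\binom{n-2}{r-1}}{2\ell-m-1}\Bigl[2\Bigl(\frac1\alpha-1\Bigr)-\frac m{\alpha\ell}\Bigr]=\alpha^2\psi_n(\alpha,r).
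\]

For $i\le m-2$, Lemma \ref{lem:K} gives $d_i\ge d_2$ and $c_i\le c_2$, so \eqref{eq:compare} holds. For even $r$ only $i=n=m-1$ remains, and $c_n=0$ because $\ell$ is even.

For odd $r$ the indices $n-1$ and $n$ remain, with $d_{n-1}=2-d_2$ and $d_n=2$. Here we use $k\in F$. If $k$ is even, then $c_{n-1}=0$ and
\[
\frac{c_n}{c_2}=\frac{n-1}{2k-n-1}\le\frac{n-1}r=\frac{d_n}{d_2}.
\]
If $k$ is odd, then $c_n\le0$. With $b:=\frac{(n-1)r}{n-1-r}$, the definition of $F$ gives
\[
(k-b)(2k-n-1)\ge\frac{(n+1)r}{n-1-r}\ge b,
\quad\text{and so}\quad
\frac{c_{n-1}}{c_2}=\frac{(n-1)(2k-n)}{k(2k-n-1)}\le\frac{n-1}b=\frac{d_{n-1}}{d_2}.
\]

\paragraph{The case $r>n/2-1$.}
The expression maximized in $\psi_n$ is $\frac1\alpha-\frac{2k}{2k-n}$ times a binomial coefficient, and this coefficient is at most $\binom{n-2}r$. So the largest odd $k\le n$ is optimal. Take $(m,\ell):=(n,k)$, and put
\[
d_*:=1-|\kappa_r^{(n-1)}(1)|=\frac{2(n-1-r)}{n-1}.
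\]
We have $c_n\le0$. If $n$ is odd, then $k=n$, so $c_i=0$ for all odd $i$. For every other $i\in[2:n]$ we have $i\le n-1$, and $i-1$ or $n-1$ is odd. For these $i$, Statement 1 of Lemma \ref{lem:K} gives $c_i\le2\sigma$ and $d_i\ge d_*$. Thus $d_i\ge d_*c_i/(2\sigma)$ for all $i\in[2:n]$, and \eqref{eq:test} yields
\[
\binom{n-1}rD\ge\alpha^2\binom{n-2}r\Bigl(\frac1\alpha-\frac{2k}{2k-n}\Bigr)\ge\alpha^2\psi_n(\alpha,r).
\]
This proves \eqref{eq:main}.

\subsection{Asymptotic Bounds}

\begin{lem}\label{lem:p}
We have $0\le p-[1-2r/n]^+\le n^{-1/2}$.
\end{lem}

\begin{proof}
For $\Z$ uniform on $B_r^{(n)}$, let $T:=\frac1n\sum_jZ_j\ge1-2r/n$. By \eqref{eq:ball}, $\E T=p$ and
\[
p^2\le\E T^2=\frac1n+\frac{n-1}n\,p\Bigl(1-\frac{2r}{n-1}\Bigr)\le\frac1n+p\Bigl(1-\frac{2r}n\Bigr).
\]
So the nonnegative numbers $p$ and $p-(1-2r/n)$ have product at most $1/n$. The smaller of them is $p-[1-2r/n]^+$.
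\end{proof}

If $r>n/2-1$, then $p=O(n^{-1/2})$, and \eqref{eq:asym} follows from \eqref{eq:D}.

Let $r\le n/2-1$ and $V:=\sum_{i=2}^{n-1}\W_i\le\alpha$. Take $m:=n+1$ and an even $\ell$ with $|\sigma-t^*|\le4/m$, where $t^*$ is as in \eqref{eq:h}. Then $c_n=0$. By Lemma \ref{lem:K} and \eqref{eq:values}, $c_i\le\sigma+\sigma^2+4/m$ for $i\in[2:n-1]$. Hence \eqref{eq:test} gives
\[
t^*(1+t^*)V\ge t^*\alpha-(1+t^*)\alpha^2-O(\alpha/n).
\]
Since $t^*\ge\alpha$, it follows that $2V\ge\alpha^2h(t^*)-O(1/n)$. By Statement 1 of Lemma \ref{lem:K} and \eqref{eq:h},
\[
D\ge d_2V\ge2\beta V\ge\beta\alpha^2\varphi(\alpha)-O(1/n).
\]
Inserting this and $p=1-2\beta+O(n^{-1/2})$ into \eqref{eq:D} proves \eqref{eq:asym}, and with it Theorem \ref{thm:LP}.\qed

\section{Proof of Theorem \ref{thm:prob}}\label{sec:prob}

Now $\beta\in(0,\frac12]$ is fixed. Put $\rho:=1-2\beta$ and $\chi:=\chi_{[1:n]}$. By \eqref{eq:fourier}, with $0^0=1$,
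\[
\Stab[f]=\sum_i\rho^i\W_i\quad\text{and}\quad\Stab[\chi f]=\sum_i\rho^{n-i}\W_i .
\]
The next lemma is a compact form of the expansion in \cite[Section 3]{Yu}, which uses a strategy similar to Polyanskiy's \cite{Polyanskiy}. The middle levels are handled by a second involution; sharper bounds for them can be found in \cite{HKS,Polyanskiy}.

\begin{lem}\label{lem:compare}
If $r/n\to\beta$, then uniformly over $f:\{-1,1\}^n\to\{0,1\}$,
\begin{align}
\SStab_r[f]&=\Stab[f]+(-1)^r\,\Stab[\chi f]+o_n(1),\label{eq:S}\\
\BStab_r[f]&=\Stab[f]+(-1)^r\rho\,\Stab[\chi f]+o_n(1).\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
Let $\Z$ be uniform on $S_r^{(n)}$ and $\kappa=\kappa_r^{(n)}$. Any fixed number of coordinates of $\Z$ converge in law to i.i.d.\ signs of mean $\rho$. In particular, $\kappa(i)\to\rho^i$ for each fixed $i$.

Fix $L$. For $i\in[L:n/2]$, choose $I$ of size $i$ with $I\cap[1:2L]=\{1,3,\dots,2L-1\}$. Swapping the entries of the first unequal pair among $(z_1,z_2),\dots,(z_{2L-1},z_{2L})$ is an involution that changes the sign of $\chi_I$. Hence
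\[
|\kappa(i)|\le\mathbb P[Z_1=Z_2,\dots,Z_{2L-1}=Z_{2L}]\to\Bigl(\frac{1+\rho^2}2\Bigr)^L .
\]
Since $\rho<1$ and $L$ is arbitrary, $\max_{i\le n/2}|\kappa(i)-\rho^i|\to0$. By the symmetry in \eqref{eq:values}, $\kappa(i)=\rho^i+(-1)^r\rho^{n-i}+o_n(1)$ uniformly in $i\in[0:n]$. Now \eqref{eq:fourier} gives \eqref{eq:S}.

Ball noise is sphere noise with a random radius $R\le r$. By \eqref{eq:ball} and Lemma \ref{lem:p},
\[
\E[1-2R/n]=p\to\rho\quad\text{and}\quad\E(-1)^R=(-1)^rp .
\]
The first relation and $R\le r$ show that $R/n\to\beta$ in probability. The error in \eqref{eq:S} is bounded, and tends to zero along every sequence of radii asymptotic to $\beta n$. Averaging \eqref{eq:S} over $R$ therefore gives \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
For $f\ge0$ we have $0\le\Stab[\chi f]\le\Stab[f]$, the second inequality because $|\chi f|=f$. Since $1+\rho=2(1-\beta)$, Lemma \ref{lem:compare} gives all the upper bounds.

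For the lower bounds, fix a $\{0,1\}$-valued function $g$ of the first $m$ coordinates, and let $n\to\infty$. Then $\Stab[\chi g]\le\rho^{n-m}\to0$, so $\SStab_r[g]$ and $\BStab_r[g]$ tend to $\Stab[g]$. For $n>m$, the indicator $f:=(g+\chi g)/2$ has half the mean of $g$ and satisfies $\chi f=f$. Also $\Stab[f]\ge\frac14\Stab[g]$, because $g$ and $\chi g$ have disjoint Fourier supports. So for even $r$, \eqref{eq:S} gives $\SStab_r[f]\ge\frac12\Stab[g]-o_n(1)$.

Adding points to a set does not decrease any of the stabilities. The lower bounds therefore follow by taking $g$ optimal for i.i.d.\ noise, with support of size $\lfloor\alpha2^m\rfloor$ or $\lfloor2\alpha2^m\rfloor$ respectively, and letting $m\to\infty$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:limits}}\label{app:limits}

By Theorem \ref{thm:prob}, only the upper bounds need proof. Let $r=2\lfloor\beta n/2\rfloor$.

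\paragraph{Ball noise.}
We use the standard compression, as in Kleitman \cite{Kleitman}. Fix $j$. On each line in direction $j$ that contains exactly one point of $A$, move that point to the end with $x_j=1$. The number of pairs at distance at most $r$ between two such lines can change only if the lines are at distance exactly $r$, and then it does not decrease. Repeating this step, we obtain an optimal set whose indicator $f$ is increasing.

The discrete derivative $\sum_{I\ni j}\hat f_I\chi_{I\setminus\{j\}}$ then takes values in $\{0,\frac12\}$, so $\sum_{I\ni j}\hat f_I^2=\frac12\hat f_{\{j\}}$. Summing over $j$ and applying Cauchy--Schwarz gives the well-known bound $\sum_ii\W_i\le\sqrt n/2$; cf.\ \cite[Chapter 2]{ODonnell}. Hence
\[
\Stab[\chi f]\le\rho^{n/2}+\sum_{i\ge n/2}\W_i\le\rho^{n/2}+n^{-1/2},
\]
and \eqref{eq:B} gives $\overline\Gamma_{\mathrm{even,B}}(\alpha,\beta)\le\GI(\alpha,\beta)$.

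\paragraph{Sphere noise.}
We first show that any two indicators $g,g'$ with $\E g+\E g'\le2\alpha$ satisfy
\begin{equation}\label{eq:super}
\Stab[g]+\Stab[g']\le\GI(2\alpha,\beta).
\end{equation}
Place $g$ and $g'$ on disjoint sets of coordinates, and replace them by $\max\{g,g'\}$ and $\min\{g,g'\}$. The sum of the means is unchanged. By the rearrangement inequality, the sum of the stabilities does not decrease. If the means were $a\ge b$, the new smaller mean is $ab\le b(1-b)$, so it tends to $0$ under iteration. At every stage the sum of the stabilities is at most $\GI(2\alpha,\beta)$ plus the smaller mean. This proves \eqref{eq:super}.

Now let $f$ be an indicator of mean at most $\alpha$, and fix $j$. Define indicators $f_+$ and $f_-$ on the other $n-1$ coordinates by evaluating $f$ with $x_j$ chosen so that $\chi(\mathbf x)=1$, respectively $\chi(\mathbf x)=-1$. Their Fourier coefficients are $\hat f_I\pm\hat f_{I^c}$ for $I\not\ni j$, and their means sum to $2\E f$. By \eqref{eq:super},
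\[
\sum_{I\not\ni j}\rho^{|I|}\bigl(\hat f_I^2+\hat f_{I^c}^2\bigr)=\tfrac12\bigl(\Stab[f_+]+\Stab[f_-]\bigr)\le\tfrac12\GI(2\alpha,\beta).
\]
The average of the left side over $j$ is $\sum_i(1-\frac in)\rho^i(\W_i+\W_{n-i})$. Since $i\rho^i$ is bounded, this equals $\Stab[f]+\Stab[\chi f]-o_n(1)$. By \eqref{eq:S}, $\overline\Gamma_{\mathrm{even,S}}(\alpha,\beta)\le\frac12\GI(2\alpha,\beta)$.\qed

\end{document}
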